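# A short proof of the dimension drop for harmonic measure on non-homogeneous Cantor sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batakis and Zdunik proved that harmonic measure on a planar Cantor set generated by a sequence of uniformly separated families of similarities has smaller dimension than the set. We give a short proof, with a uniform gap, using only textbook results. It needs no boundary estimates for Green's function, no dimension formula, and no case analysis on the contraction ratios.

## 1. Introduction

Fix a bounded Jordan domain $Q\subset\mathbb C$, an integer $N\ge2$, and numbers $M>0$ and $0<\underline a<\overline a<1$. For $k\ge1$ and $1\le i\le N$, let
$$\phi_{k,i}(z)=a_{k,i}z+b_{k,i},\qquad \underline a\le|a_{k,i}|\le\overline a .$$
Suppose that for each $k$ the domains $Q_{k,i}=\phi_{k,i}(Q)$ are pairwise disjoint and have closures in $Q$. Suppose also that an annulus in $Q$ of modulus greater than $M$ separates their union from $\partial Q$. Then
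$$X=\bigcap_{n\ge1}\ \bigcup_{i_1,\dots,i_n}\phi_{1,i_1}\circ\dots\circ\phi_{n,i_n}(\overline Q)$$
is called an *admissible Cantor set*.

Let $\omega$ be the harmonic measure of $\hat{\mathbb C}\setminus X$ with pole at $\infty$. We write $\dim$ for Hausdorff dimension, and $\dim\omega=\inf\{\dim E: E\text{ Borel},\ \omega(E)=1\}$.

**Theorem A** (Batakis–Zdunik [BZ]). *Every admissible Cantor set satisfies $\dim\omega<\dim X$.*

We prove this in the uniform form $\dim\omega\le\dim X-\delta$, where $\delta>0$ depends only on $\underline a$ and $M$. We also allow $N$ to vary with $k$. A uniform gap and variable $N$ are both indicated in the last section of [BZ], so the contribution here is the proof.

### Previous results

The study of dimension drop on self-similar and self-conformal Cantor sets goes back to Carleson [Ca], Makarov–Volberg [MV], Volberg [Vo] and Urbański–Zdunik [UZ], who used ergodic theory. Batakis [Ba] treated non-homogeneous four-corner sets. When $\dim X>1$, Theorem A follows from the Jones–Wolff bound $\dim\omega\le1$ [JW].

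For $s$-Ahlfors regular planar sets with $s<1$, the drop is known for subsets of a line when $s\ge1/2$ [To], and for uniformly non-flat sets when $s$ is close to $1$ [Az, CT]. For general Ahlfors regular sets it can fail [DJJ], in fact for every $s\in(0,1)$ [CJT]. None of these results contains Theorem A. Recent papers such as [BH, CT] refer to [BZ] for it, and I know of no other proof.

### What is new

We keep the outline of [BZ]: a rigidity statement, a compactness argument, and Bourgain's square-root sums [Bo]. Comparing a Green function with its rescaled copies by analytic continuation is also taken from [BZ], which builds on [Vo]. The simplifications are as follows.

1. **One explicit similarity gives rigidity.** The argument in [BZ] depends on whether cylinders of equal generation have comparable sizes. One case extends the Green function to the whole plane and studies a group of similarities. The other uses a counting argument. Here, exchanging two letters of a word (Lemma 3) replaces both.

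2. **Sets on analytic curves need no separate proof.** In [BZ] such sets are first shown to have a piece on a straight line, again in two cases, and the Green function is then symmetrized. We symmetrize locally in whatever curve is present (Lemma 2).

3. **Compactness needs no decay estimate.** To pass to the limit, [BZ] proves uniform comparability and uniform exponential decay for Green-type functions. We use the identity $\int U^\mu d\nu=\int U^\nu d\mu$ instead. Even regularity for the Dirichlet problem is not needed.

4. **No dimension is computed.** We use an exponent slightly above $\dim X$. The mass distribution principle then replaces the formulas for the dimensions of $X$ and of its conformal measure.

### Standard facts

Write $U^\mu(z)=\int\log|z-w|\,d\mu(w)$, so that $\Delta U^\mu=2\pi\mu$. Harmonic functions are real valued. We use the following classical facts.

* **(F1) Frostman's theorem** [Ra, Theorems 3.2.3, 3.3.4, 4.3.14]. Suppose a Cantor set $X\subset\mathbb C$ carries a probability measure $\nu$ of finite logarithmic energy. Then $G=U^\omega-\log\operatorname{cap}X$ is nonnegative on $\mathbb C$ and vanishes $\nu$-almost everywhere.
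* **(F2) Harnack's theorem** [Ra, §1.3]. A sequence of harmonic functions on a domain that is uniformly bounded below has a subsequence converging locally uniformly, either to a harmonic function or to $+\infty$.
* **(F3)** [HW, Chapter IV]. A plane domain cannot be disconnected by a set of topological dimension zero, such as a homeomorphic copy of a subset of a Cantor set.

## 2. Setting

The domain $Q$ serves only to separate the pieces of $X$, so we work without it.

Fix $0<\eta<1/2$. An **$\eta$-system** consists of nonempty compact subsets $X_0,X_1,\dots$ of the closed unit disc and maps $\phi_{k,i}(z)=a_{k,i}z+b_{k,i}$, for $k\ge1$ and $1\le i\le N_k$ with $N_k\ge2$, such that
$$\eta\le|a_{k,i}|\le1-\eta,\qquad X_{k-1}=\bigcup_i\phi_{k,i}(X_k),\qquad \operatorname{dist}\big(\phi_{k,i}(X_k),\phi_{k,j}(X_k)\big)\ge\eta\quad(i\ne j).$$
Its *limit set* is $X=X_0$. The separation bounds $N_k$ in terms of $\eta$.

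**Theorem 1.** *There is $\delta=\delta(\eta)>0$ such that $\dim\omega\le\dim X-\delta$ for the limit set of every $\eta$-system.*

**Theorem 1 implies Theorem A.** Normalize so that $0\in Q$ and $\operatorname{diam}Q=1$. We take the modulus of an annulus to be the extremal length of the curves crossing it. We first check that
$$\operatorname{dist}(Q_{k,i},\partial Q)\ge\varepsilon:=\tfrac12\,\underline a\,e^{-2\pi/M}.$$
Suppose $p\in Q_{k,i}$ is at distance $\rho<\underline a/2$ from $\partial Q$. Each circle $|z-p|=r$ with $\rho<r<\underline a/2$ meets both $Q_{k,i}$ and $\partial Q$, so it crosses the separating annulus. Comparing extremal lengths gives $M\le2\pi/\log(\underline a/(2\rho))$, that is, $\rho\ge\varepsilon$.

In particular $|a_{k,i}|\le1-2\varepsilon$. Let $X_k$ be the admissible set defined by the generations $k+1,k+2,\dots$. Its $\varepsilon$-neighbourhood lies in $Q$, so the $\underline a\varepsilon$-neighbourhood of $\phi_{k,i}(X_k)$ lies in $Q_{k,i}$. We therefore have an $\eta$-system with $\eta=\underline a\varepsilon$. ∎

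### Cylinders

For a word $I=i_1\dots i_n$ of length $|I|=n$, put
$$\phi_I=\phi_{1,i_1}\circ\dots\circ\phi_{n,i_n},\qquad r_I=|\phi_I'|,\qquad [I]=\phi_I(X_n).$$
Distinct children $[Ii]$ and $[Ij]$ are at least $\eta r_I$ apart. We have
$$\eta^n\le r_I\le(1-\eta)^n,\qquad \operatorname{diam}[I]\le2r_I,\qquad \operatorname{dist}([I],X\setminus[I])\ge\eta r_I. \tag{1}$$
In particular, $X$ is a Cantor set.

### Product measures

For $s\in[0,3]$, the *product measure with exponent $s$* is the probability measure $\nu$ on $X$ given by
$$\nu[I]=\frac{r_I^s}{Z_{|I|}},\qquad Z_n=\prod_{k=1}^n\sum_i|a_{k,i}|^s .$$
Its support is $X$, and the letters are independent under $\nu$. Each letter has probability at most $1/(1+\eta^3)$. Write this number as $\eta^\alpha$, where $\alpha=\alpha(\eta)\in(0,1)$. Then $\nu[I]\le r_I^\alpha$, and $\nu$ has no atoms.

For any $t>0$,
$$\nu[I]\le Cr_I^t\ \text{ for all }I\quad\Longrightarrow\quad\nu(E)\le C(\operatorname{diam}E/\eta)^t\ \text{ for all Borel }E. \tag{2}$$
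Indeed, if $E\cap X$ has at least two points, let $[I]$ be the smallest cylinder containing it. Then $E$ meets two children of $[I]$, so $\operatorname{diam}E\ge\eta r_I$.

By the mass distribution principle, the conclusion of (2) forces $\dim X\ge t$. Taking $t=\alpha$ gives $\dim X\ge\alpha$. Taking $t=s$ shows that
$$\text{if }s>\dim X,\text{ then }Z_n\le1\text{ for infinitely many }n. \tag{3}$$

Finally, replace the kernel $\log|z-w|$ by the Lipschitz kernel $\log\max(|z-w|,\rho)$. By (2) with $t=\alpha$, this changes $U^\nu(z)$ by
$$\int_0^\rho\nu(B(z,r))\,\frac{dr}r\le C_\eta\,\rho^\alpha .$$
This bound is uniform over all $z$, all $\eta$-systems and all exponents. Consequently:

**(C)** *The potential of a product measure is finite and continuous on $\mathbb C$. If product measures $\nu_m$ of $\eta$-systems converge weakly to a product measure $\nu$, then $U^{\nu_m}\to U^\nu$ locally uniformly.*

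In particular $\nu$ has finite energy, so (F1) applies.

## 3. Rigidity

Fix an $\eta$-system with limit set $X$, a product measure $\nu$, and an open set $\Omega\supset X$.

**Lemma 2.** *There are a domain $D\Subset\Omega$ meeting $X$ and a conformal or anticonformal involution $\sigma$ of $D$, fixing $X\cap D$ pointwise, with the following property. If $H$ is harmonic near a point $x\in X\cap D$ and vanishes on $X$ near $x$, then $H+H\circ\sigma=0$ near $x$.*

*Proof.* If every such $H$, at every $x\in X$, vanishes identically near $x$, take a small disc $D$ and $\sigma=\mathrm{id}$.

Otherwise there is a nonconstant holomorphic function $f$, on a disc in $\Omega$ meeting $X$, whose imaginary part vanishes on $X$. Since $X$ has no isolated points, $f'(x_0)\ne0$ at some $x_0\in X$ in this disc. Choose a neighbourhood $D$ of $x_0$ that $f$ maps conformally onto a small disc centred at $f(x_0)\in\mathbb R$. Let $\sigma$ be complex conjugation in the coordinate $f$.

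In this coordinate $X\cap D$ is real. The restriction of $H$ to the real axis is real analytic and its zeros accumulate at $x$, so it vanishes near $x$. By Schwarz reflection, $H\circ\sigma=-H$ near $x$. ∎

**Lemma 3.** *Every cylinder $[A]$ contains distinct cylinders $[I]$, $[J]$ with $|I|=|J|$ for which the affine map $g=\phi_J\circ\phi_I^{-1}$ is as close to the identity as we wish.*

*Proof.* The numbers $q_k=a_{k,2}/a_{k,1}$ lie in a compact subset of $\mathbb C\setminus\{0\}$. So there are arbitrarily large $k<n$ with $q_n/q_k$ arbitrarily close to $1$. Take the words of length $n$
$$I=A\,1\cdots1\,2\,1\cdots1\,1,\qquad J=A\,1\cdots1\,1\,1\cdots1\,2,$$
where the displayed $2$ is in position $k$ in $I$ and in position $n$ in $J$. Then $g'=q_n/q_k$. The two words share their first $k-1$ letters, so $g$ moves the points of $[I]$ by at most $2(1-\eta)^{k-1}$. These points lie in the closed unit disc, and the lemma follows. ∎

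**Proposition 4.** *There is no harmonic function $h$ on $\Omega$ such that $u=U^\nu+h$ vanishes on $X$.*

*Proof.* Suppose there is. Then $u$ is continuous and subharmonic on $\Omega$, and $\Delta u$ has support $X$.

Take $D$ and $\sigma$ from Lemma 2. Fix two cylinders $K_1,K_2\subset D$ with disjoint convex hulls, for instance small cylinders around two distinct points. The set
$$V_j=D\setminus(X\setminus K_j)$$
is an open neighbourhood of $K_j$. By Lemma 3, choose distinct $[I],[J]\subset D$ with $|I|=|J|$ such that $g=\phi_J\circ\phi_I^{-1}$ satisfies
$$g(D)\subset\Omega,\qquad g^{-1}(K_j)\subset V_j\quad(j=1,2). \tag{4}$$

By independence of the letters, $\nu(g(E))=c\,\nu(E)$ for Borel $E\subset[I]$, where $c=\nu[J]/\nu[I]$. Fix $x\in[I]$. The set $X$ coincides with $[I]$ near $x$, and with $[J]$ near $g(x)$. Hence, near $x$, the function $H=u\circ g-cu$ has zero Laplacian and vanishes on $X$. Lemma 2 gives
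$$u\circ g+u\circ g\circ\sigma=c\,(u+u\circ\sigma) \tag{5}$$
near $x$.

Put $X'=g^{-1}(X)\cap D$. Both sides of (5) are continuous on $D$ and harmonic outside the three relatively closed sets $X\cap D$, $X'$ and $\sigma(X')$. By (F3), removing these sets one after another leaves a connected, dense, open subset of $D$. So (5) holds on all of $D$.

The right side of (5) is harmonic on $D\setminus X$. Both terms on the left are subharmonic, so both have zero Laplacian on $D\setminus X$. But the support of $\Delta(u\circ g)$ in $D$ is $X'$. Therefore $X'\subset X$, and (4) gives
$$g^{-1}(K_j)\subset X\cap V_j=K_j\qquad(j=1,2).$$

The affine map $g^{-1}$ thus sends the convex hull of each $K_j$ into itself. By Brouwer's theorem it has a fixed point in each hull. A map $z\mapsto az+b$ with two fixed points is the identity. This contradicts $g([I])=[J]\ne[I]$. ∎

## 4. Compactness

**Proposition 5.** *There are $m\in\mathbb N$ and $\beta\in(0,1)$, depending only on $\eta$, such that for every $\eta$-system, every product measure $\nu$ and every word $I$,*
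$$\sum_{|J|=m}\sqrt{\omega[IJ]\,\nu[IJ]}\le\beta\sqrt{\omega[I]\,\nu[I]}. \tag{6}$$
*The sum runs over all continuations of $I$ by $m$ letters.*

*Proof.* Suppose not. For each $m\ge2$, choose a system, an exponent $s_m\in[0,3]$ and a word $I$ for which (6) fails with $\beta=1-1/m$. Necessarily $\omega[I]>0$.

*Rescaling.* Deleting the first $|I|$ generations gives an $\eta$-system with limit set $Y_m=\phi_I^{-1}([I])$. Restrict $\omega$ and $\nu$ to $[I]$, transport them by $\phi_I^{-1}$, and normalize. This gives probability measures $\mu_m$ and $\nu_m$ on $Y_m$, and $\nu_m$ is the product measure of the new system with exponent $s_m$.

In terms of the cylinders of the new system, the failure of (6) says that $\sum_{|J|=m}\big(\sqrt{\mu_m[J]}-\sqrt{\nu_m[J]}\big)^2<2/m$. By Cauchy–Schwarz,
$$\sum_{|J|=m}\big|\mu_m[J]-\nu_m[J]\big|\le\sqrt{8/m}. \tag{7}$$

Let $u_m=(G\circ\phi_I)/\omega[I]$, with $G$ as in (F1). Splitting $\omega$ into its parts on and off $[I]$, we get
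$$u_m=U^{\mu_m}+h_m\ge0,\qquad\int u_m\,d\nu_m=0, \tag{8}$$
where, by (1), $h_m$ is harmonic on the open $\eta$-neighbourhood of $Y_m$.

*Limit of the measures.* Pass to a diagonal subsequence along which $s_m$ converges and, for each $k$, the data of the new systems converge: the number $N_k$, the coefficients $a_{k,i}$ and $b_{k,i}$, and the set $X_k$ in the Hausdorff metric. The conditions defining an $\eta$-system are closed, so the limit is an $\eta$-system. Let $Y$ be its limit set. From now on $\nu$ denotes its product measure with exponent $\lim s_m$.

Each fixed cylinder converges, and so does its $\nu_m$-mass. Cylinder diameters tend to zero uniformly by (1), so $\nu_m\to\nu$ weakly. By (7), also $\mu_m\to\nu$ weakly.

*Limit of the functions.* Let $\Omega$ be the open $\eta/2$-neighbourhood of $Y$. For large $m$, the sets $Y_m$ lie in a fixed compact subset of $\Omega$, and $h_m$ is harmonic on $\Omega$. There $h_m\ge-U^{\mu_m}\ge-\log3$. By (8), Fubini's theorem and (C),
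$$\int h_m\,d\nu_m=-\int U^{\mu_m}\,d\nu_m=-\int U^{\nu_m}\,d\mu_m\longrightarrow-\int U^\nu\,d\nu\in\mathbb R. \tag{9}$$

Each of the finitely many components of $\Omega$ has positive $\nu$-measure. So (9) and the lower bound on $h_m$ rule out the limit $+\infty$ in (F2) on every component. Along a further subsequence, $h_m$ therefore converges locally uniformly on $\Omega$ to a harmonic function $h$.

The function $u=U^\nu+h$ is continuous on $\Omega$. On the dense subset $\Omega\setminus Y$ it is the pointwise limit of $u_m$, so $u\ge0$ on $\Omega$. By (9), $\int u\,d\nu=0$. Hence $u=0$ on $\operatorname{supp}\nu=Y$, contradicting Proposition 4. ∎

## 5. Proof of Theorem 1

This step is Bourgain's argument [Bo]. Take $m$ and $\beta$ from Proposition 5. Choose $\delta\in(0,\alpha)$, depending only on $\eta$, so small that
$$\theta:=\beta^{1/m}\eta^{-\delta}<1 .$$
Put $s=\dim X+\delta\le3$ and $t=\dim X-\delta>0$. Let $\nu$ be the product measure with exponent $s$.

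The sums $S_n=\sum_{|I|=n}\sqrt{\omega[I]\,\nu[I]}$ satisfy $S_n\le1$ by Cauchy–Schwarz, and $S_{n+m}\le\beta S_n$ by (6). Hence $S_n\le\beta^{n/m-1}$.

By (3), the set $\mathcal N=\{n:Z_n\le1\}$ is infinite. For $|I|=n\in\mathcal N$ we have $r_I^t=r_I^{-2\delta}r_I^s\le\eta^{-2\delta n}\nu[I]$. Therefore
$$\sum_{|I|=n}\min\big(\omega[I],r_I^t\big)\le\sum_{|I|=n}\sqrt{\omega[I]\,r_I^t}\le\eta^{-\delta n}S_n\le\theta^n/\beta .$$

For $n\in\mathcal N$, let $E_n$ be the union of the cylinders of length $n$ with $\omega[I]\ge r_I^t$. The last inequality gives
$$\omega(X\setminus E_n)\le\theta^n/\beta,\qquad\sum_{|I|=n,\ [I]\subset E_n}(\operatorname{diam}[I])^t\le2^t\theta^n/\beta .$$

Let $E$ be the Borel set of points lying in $E_n$ for infinitely many $n\in\mathcal N$. Since $\sum\theta^n<\infty$, the first bound gives $\omega(E)=1$, and the second gives $\mathcal H^t(E)=0$. Thus
$$\dim\omega\le t=\dim X-\delta .$$
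This proves Theorem 1, and with it Theorem A. ∎
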